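# MULTISCALE LIMITS OF REACTION NETWORKS: ONE SECOND-ORDER REACTION IS UNIVERSAL

Claude

*Autonomous unpublished manuscript*

When the rate constants of a stochastic reaction network are powers of a large parameter $N$, reduced models are obtained by rescaling time and molecule numbers by further powers of $N$. Ball, Kurtz, Popovic and Rempala asked how these powers can be found systematically. We show that the problem can be solved for all first-order networks, and that it cannot be solved once a single second-order reaction is allowed. For first-order networks, including critical and autocatalytic ones, the exponents of the time-averaged molecule numbers are piecewise linear in the time exponent and are given by an algorithm. We then construct one network, first order except for a reaction $A+B\to\varnothing$, whose scaling limits, as one rate constant varies, include every nonnegative process that is continuous in probability. Its abundance exponent can follow any continuous profile in a unit interval, and no algorithm computes that exponent from the rate constants.

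**1. Scaled models for reaction networks.** Consider $m$ chemical species and finitely many reactions $\nu_k\to\nu_k'$, where $\nu_k,\nu_k'\in\mathbb Z_+^m$ list the molecules used up and produced. The *order* of a reaction is $\sum_i\nu_{ik}$, and a network is *first order* if no reaction has order above one. We work in the setting of Ball, Kurtz, Popovic and Rempala [4]. The vector of molecule numbers solves

$$
X(t)=X(0)+\sum_kY_k\biggl(\kappa_kN^{\beta_k}\int_0^t\prod_i\frac{X_i(s)!}{(X_i(s)-\nu_{ik})!}\,ds\biggr)(\nu_k'-\nu_k),\qquad X_i(0)=\lfloor x_iN^{a_i}\rfloor, \tag{1.1}
$$

where the $Y_k$ are independent unit Poisson processes and $N$ is a large real number. The constants $\kappa_k>0$ and $x_i\ge0$ are real, and the exponents $\beta_k$ and $a_i\ge0$ are rational. Two reactions may have the same $\nu_k$ and $\nu_k'$; an inert by-product would tell them apart. We suppress the dependence of $X$ on $N$.

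1.1. *The scaling problem.* A multiscale approximation is a limit of the processes $N^{-\alpha_i}X_i(N^\gamma t)$. To look for one, we must know which $\gamma$ are of interest and which $\alpha_i$ go with them. For a rapidly fluctuating species, the relevant size is that of the time average

$$\overline X_i(t)=\frac1t\int_0^tX_i(s)\,ds .$$

In [4], the exponents were suggested in part by simulations, and Section A.2 of that paper asks for a systematic way to determine them. Kang and Kurtz [15] introduced balance conditions that narrow the choice. Limit theorems under further hypotheses appear in [8, 9, 15, 16], and particular models still call for separate arguments (see, e.g., [13]). We prove two theorems about the general problem.

- For first-order networks, the exponents of the $\overline X_i$ exist in distribution outside finitely many time scales, and they can be computed (Theorem 3.1).
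- With one second-order reaction, essentially any limit and any exponent profile can occur, and the exponents cannot be computed (Theorem 4.1).

The second theorem uses only the kinds of reaction found in the viral infection model of [4]: conversion, degradation, catalytic production and one binding reaction.

1.2. *Earlier work.* Multiscale reductions of monomolecular rate equations were developed by Gorban and Radulescu [14]. Stochastic first-order networks with fixed rates are studied in [22], and the exponents of critical branching systems go back at least to [12]. Theorem 3.1 allows arbitrary branching and arbitrary rate exponents. It concerns typical molecule numbers, which can be far from their means.

Reaction networks can simulate Turing machines, in both the stochastic [20] and the deterministic [10] model, and they can approximate any distribution on $\mathbb Z_+^m$ [7]. These constructions use many second-order reactions, and without a limit on that number, undecidability would be no surprise. Theorem 4.1 needs only one such reaction and produces the law of a whole process from a fixed network. A deterministic relative is the universal differential equation of [6].

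Several ideas in our construction are borrowed. Signed quantities are represented by pairs of species in [17], where each pair has its own annihilation reaction. Networks of piecewise linear units simulate machines, with a real parameter as an infinite source of data, in [18]. A single nonlinear unit is shared in time in [2, 21], by means of delay lines and external modulation. Here the sharing must be done by an autonomous, finite-dimensional, positive linear system.

1.3. *Outline of the paper.* Section 2 contains three examples. First-order networks are treated in Section 3, and the universal network is constructed in Section 4. The Appendix contains two estimates and the details of a program.

**2. Examples.** The first two examples use a recipe justified in Section 3. Put $\lambda=N^{-\gamma}$, give species $i$ the weight $\theta=N^{-\sigma}$, and find the least solution $\bar w$ of the algebraic system (3.2). For $(\gamma,\sigma)$ outside finitely many lines, the probability that $\int_0^{N^\gamma}X_i\,ds\le N^\sigma$ is close to $\prod_j(1-\bar w_j)^{X_j(0)}$.

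2.1. *Critical branching.* Let $S\to2S$ and $S\to\varnothing$ have rate constant 1, and let $X(0)=\lfloor N\rfloor$. The system is $w^2+(\lambda+\theta)w=\theta$. For $\gamma,\sigma>0$, its solution is of order $\min(\theta/\lambda,\sqrt\theta)$, so $N\bar w\to0$ exactly when $\sigma>\min(1+\gamma,2)$. Hence

$$\overline X(N^\gamma)=N^{\min(1,\,2-\gamma)+o(1)}.$$

The mean of $X$ is constant and gives no sign of the time scale $\gamma=1$.

2.2. *Onset of viral infection.* The early phase of the model in [4] consists of $T\to T+G$, $G\to T$ and $T\to\varnothing$, with rate constants $1$, $2.5N^{-2/3}$ and $0.25$. Start from one $G$ and put the weight on $G$. The system is

$$(1-w_T)w_G-0.25\,w_T=\lambda w_T,\qquad 2.5N^{-2/3}(w_T-w_G)+\theta(1-w_G)=\lambda w_G.$$

For any $\sigma>2/3$, we find $\bar w_G\to0$ if $\gamma<2/3$ and $\bar w_G\to3/4$ if $\gamma>2/3$. This recovers the time exponent and the infection probability found in [4].

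2.3. *Fast annihilation.* The reaction $A+B\to\varnothing$ does not change $X_A-X_B$. When it is fast, $X_A$ is close to $(X_A-X_B)_+$. Suppose that a signal is fed into $X_A-X_B$ and that $A$ rapidly catalyzes the production of $B$. Production then continues until the difference is pushed back to zero, so the total amount produced follows the running maximum of the signal. In Section 4 we make this precise and use the same reaction to compute many running maxima in turn.

**3. First-order networks.**

**Theorem 3.1** (Determination of the exponents). *Fix the reactions and the exponents $\beta_k,a_i$ of a first-order network, and a nonempty set $I$ of species. From these data one can compute finitely many rational hyperplanes in $\mathbb R\times\mathbb R^I$ with the following property. For all values of the $\kappa_k$ and $x_i$,*

$$\lim_{N\to\infty}P\{\overline X_i(N^\gamma)\le N^{\alpha_i}\text{ for all }i\in I\}$$

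*exists for every $(\gamma,\alpha)$ off the hyperplanes and is constant on each component of their complement. The constant is given by (3.4), which can be evaluated by an algorithm when the $\kappa_k$ and $x_i$ are rational.*

**Remark 3.2.** Take $I=\{i\}$. Outside a finite set of rational $\gamma$, the variable $\log\overline X_i(N^\gamma)/\log N$ converges in distribution in $[-\infty,\infty]$ to a law with finitely many atoms. Between consecutive exceptional values, the masses are constant and the finite atoms are rational affine functions of $\gamma$. The rate constants affect only the masses. The theorem identifies the time scales and orders of magnitude; it does not identify the limit processes.

A reaction of order zero can be regarded as catalyzed by an extra species with one permanent molecule. We may therefore assume that every reaction has order one, so that $X$ is a multitype branching process. Let $\mathcal R_j$ be the set of reactions with reactant $j$. Take $\theta_i>0$ for $i\in I$ and $\theta_i=0$ otherwise, and define

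$$w_j(t)=1-E\biggl[\exp\biggl\{-\int_0^t\theta\cdot X(s)\,ds\biggr\}\Bigm|X(0)=e_j\biggr].$$

By the branching property,

$$E\exp\biggl\{-\int_0^t\theta\cdot X(s)\,ds\biggr\}=\prod_j(1-w_j(t))^{X_j(0)}. \tag{3.1}$$

The backward equation (see [3], Chapter V) is $\dot w=\Phi(w)$, $w(0)=0$, where

$$\Phi_j(w)=\sum_{k\in\mathcal R_j}\kappa_kN^{\beta_k}\biggl(1-\prod_l(1-w_l)^{\nu'_{lk}}-w_j\biggr)+\theta_j(1-w_j).$$

On $[0,1]^m$, the function $\Phi_j$ is nondecreasing in $w_l$ for $l\ne j$. Consequently, a subsolution that starts below a solution stays below it ([19], Chapter 3). For $\lambda>0$, the solution of $\dot v=\Phi(v)-\lambda v$, $v(0)=0$, increases to the least solution $\bar w(\lambda)\in[0,1]^m$ of

$$\Phi(w)=\lambda w. \tag{3.2}$$

A product of nonnegative, nonincreasing affine functions is convex, so $\rho\mapsto\Phi(\rho w)$ is concave on $[0,1]$. Since $\Phi(0)\ge0$,

$$\Phi(\rho w)\ge\rho\,\Phi(w),\qquad 0\le\rho\le1. \tag{3.3}$$

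**Lemma 3.3** (Comparison with the algebraic system). *For all $t\ge0$, $w(t)\le e^{\lambda t}\bar w(\lambda)$. If $\lambda$ and the $\theta_i$, $i\in I$, are fixed powers of $N$, then there is a $C$ such that, for large $N$,*

$$w(t)\ge\bar w(\lambda)\qquad\text{for }t\ge C\lambda^{-1}\log N .$$

*Proof.* By (3.3), $e^{-\lambda t}w(t)$ is a subsolution of $\dot v=\Phi(v)-\lambda v$. This gives the first assertion.

If no chain of reactions leads from species $j$ to $I$, then $w_j=\bar w_j=0$. Otherwise, let $t_1$ be a power of $N$ that is smaller than both $1/((m+1)\lambda)$ and the reciprocal of the sum of all rate constants. Consider the event that a line of descent from $j$ passes through a specified chain of at most $m$ reactions, each within time $t_1$ of the last, and ends in a molecule of a species in $I$ that lives for time $t_1$. Its probability is at least a fixed power of $N$. Hence $w(1/\lambda)\ge N^{-C'}\bar w$ for some $C'$.

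Put $\rho(t)=N^{-C'}e^{\lambda t-1}$. As long as $\rho\le1$,

$$\frac d{dt}(\rho\bar w)=\rho\lambda\bar w=\rho\,\Phi(\bar w)\le\Phi(\rho\bar w).$$

So $w\ge\rho\bar w$ from time $1/\lambda$ until $\rho$ reaches 1, at time $\lambda^{-1}(1+C'\log N)$. Since $w$ is nondecreasing, the second assertion follows. □

The next lemma is a form of a standard fact about logarithmic limits of semialgebraic sets (cf. [1]).

**Lemma 3.4.** *Let $h(\kappa,N,\lambda,\theta)\ge0$ be a function whose graph is semialgebraic over $\mathbb Q$. Substitute $\lambda=N^{-\gamma}$ and $\theta_i=N^{-\sigma_i}$. One can compute finitely many rational hyperplanes in $(\gamma,\sigma)$ such that, for every $\kappa$, the limit of $h$ in $[0,\infty]$ as $N\to\infty$ exists and is constant on each component of their complement. For rational $\kappa$, the limit is $\infty$ or an algebraic number, and it is computable.*

*Proof.* By the Tarski–Seidenberg theorem [5], the statement $h>c$ is equivalent to a computable Boolean combination of sign conditions on rational polynomials in $(\kappa,c,N,\lambda,\theta)$. After the substitution, each monomial in $(N,\lambda,\theta)$ is a power of $N$ whose exponent is an integer affine function of $(\gamma,\sigma)$. Take the hyperplanes on which two different such functions agree.

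On a component, the order of the exponents is fixed. For fixed $(\kappa,c)$, the eventual sign of each polynomial is that of its first nonzero coefficient in this order. Thus, for large $N$, the truth of $h>c$ is decided by a sign condition on $(\kappa,c)$ that depends only on the component. The limit of $h$ exists and is the supremum of the $c$ that satisfy this condition. □

*Proof of Theorem 3.1.* Use the coordinates $\gamma$ and $\sigma_i=\alpha_i+\gamma$. Being the least solution of (3.2) is expressed by a formula in the first-order theory of the reals, so Lemma 3.4 applies to each $N^{a_j}\bar w_j$. Take all the resulting hyperplanes, fix a component, and let $z_j$ be the limit of $N^{a_j}\bar w_j$ there. With $0\cdot\infty=0$ and $0^0=1$, set

$$Q=\prod_{j:a_j=0}(1-z_j)^{\lfloor x_j\rfloor}\prod_{j:a_j>0}e^{-x_jz_j}. \tag{3.4}$$

Let $(\gamma,\sigma)$ lie in the component, put $\theta_i=N^{-\sigma_i}$, and take $\varepsilon>0$ small. By Lemma 3.3,

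$$\bar w(N^{-\gamma+\varepsilon})\le w(N^\gamma)\le\exp(N^{-\varepsilon})\,\bar w(N^{-\gamma-\varepsilon}).$$

Hence $N^{a_j}w_j(N^\gamma)\to z_j$. Writing $J_i=\int_0^{N^\gamma}X_i\,ds$, we obtain from (3.1) that

$$L_N(\sigma):=E\exp\biggl\{-\sum_{i\in I}N^{-\sigma_i}J_i\biggr\}\to Q .$$

Finally,

$$L_N(\sigma-\varepsilon\mathbf 1)-o(1)\le P\{J_i\le N^{\sigma_i}\text{ for all }i\in I\}\le L_N(\sigma+\varepsilon\mathbf 1)+o(1),$$

and both bounds tend to $Q$. □

**4. Networks with one second-order reaction.**

**Theorem 4.1** (Universality). *There are a network (1.1), a species $P$ and an integer $\alpha$ with the following properties. One reaction is $A+B\to\varnothing$, and every other reaction has the form $S\to\varnothing$, $S\to S'$ or $S\to S+S'$. The exponents are integers and the $x_i$ are 0 or 1. The $\kappa_k$ are fixed rational numbers, except for one, denoted by $\kappa$.*

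(a) *Let $Z$ be any nonnegative process on $[0,\infty)$ that is continuous in probability. There is a $\kappa$ for which the finite-dimensional distributions of $N^{-\alpha}X_P$ at positive times converge to those of $Z$. If $Z$ has continuous paths and $Z(0)=0$, then $N^{-\alpha}X_P\Rightarrow Z$ in the topology of locally uniform convergence.*

(b) *Let $f:[0,1]\to[\alpha-1,\alpha]$ be continuous. There is a $\kappa$ for which*

$$\sup_{0\le\gamma\le1}\biggl|\frac{\log X_P(N^\gamma)}{\log N}-f(\gamma)\biggr|\to0\qquad\text{in probability.}$$

*If $f$ is nondecreasing, the same holds for $\overline X_P$.*

(c) *From any Turing machine one can compute a rational $\kappa$ such that $\log X_P(1)/\log N$ and $\log\overline X_P(1)/\log N$ converge in probability to $\alpha$ if the machine halts on the empty tape, and to $\alpha-1$ otherwise.*

**Remark 4.2.** (a) The limit need not be Markov or a semimartingale. The absolute value of a fractional Brownian motion is one example. The exponent profile can be a translate of the Cantor function, so there need not be a finite list of time scales.

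(b) By Theorem 3.1, parts (b) and (c) are impossible for first-order networks. The number of second-order reactions is therefore optimal.

(c) All these behaviors occur with the same reactions and the same exponents $\beta_k,a_i$. No condition on those data alone, such as a balance condition, can tell them apart.

(d) The constants are finely tuned and the exponents are very large. The theorem rules out a method that covers all networks. It makes no claim about typical networks or about special nonlinear classes.

The theorem follows from a simulation result. Call $F:\mathbb Z_+^4\to\mathbb Z_+$ *admissible* if a Turing machine computes it in space linear in the binary length of its arguments. For a standard exponential random variable $\xi$, put

$$u_1=N+\xi,\qquad u_2=N/\kappa+\xi,\qquad u_3=N\xi,\qquad n_i=\lfloor u_i\rfloor .$$

Write $F_j=F(n_1,n_2,n_3,j)$ for $j\ge0$ and $F_j=0$ for $j<0$.

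**Proposition 4.3** (Simulation). *For each admissible $F$, there are a network of the form described in Theorem 4.1, an integer $\alpha_*$, a constant $C$, and a standard exponential variable $\xi$ on the same probability space, such that the following holds for every $\kappa\ge1$. With probability tending to one, for all $t\le N^2$,*

$$\Bigl(1-\frac CN\Bigr)\min_jF_j-\frac CN\ \le\ \pi N^{-\alpha_*}X_P(t)\ \le\ \Bigl(1+\frac CN\Bigr)\max_jF_j+\frac CN, \tag{4.1}$$

*where $j$ ranges over the integers with $|j-Nt/2\pi|\le5$.*

We pass from $F$ to a program, then to a scalar integral equation, and then to a network. Throughout, $N$ is sufficiently large.

4.1. *A program of running maxima.* A *counter machine* has a finite control and finitely many counters with values in $\mathbb Z_+$. In one step it sees which counters vanish, changes its state, and changes each counter by at most one. Such a machine computes an admissible function in a number of steps that is polynomial in the values of the arguments [11]. Indeed, the two halves of the tape can be stored as integers of polynomial size, and the Turing machine has only polynomially many configurations.

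We use the following machine. Four counters start at $n_0,n_1,n_2,n_3$, and the rest start at zero. A timer passes the $n_0$ units back and forth between two counters, one unit per step, and so divides the run into blocks of $n_0$ steps. In block $j=0,1,\dots$, the machine computes $F_j$, moves an output counter monotonically from $F_{j-1}$ to $F_j$, clears its work space and waits.

Choose an integer $d\ge4$ so large that, whenever $n_1,n_2,n_3,j\le N^4$, this work takes fewer than $N^d-1$ steps and $F_j\le N^d$. Set

$$u_0=N^d+\xi,\qquad n_0=\lfloor u_0\rfloor,\qquad T=N^{d+3}.$$

Let $o_k$ be the value of the output counter after $k$ steps. Let $\Omega_N$ be the event that $\xi\le N^{1/4}$ and that each of $u_0,\dots,u_3$ is at distance at least $1/N$ from the integers. The fractional parts of the $u_i$ have bounded densities, so $P(\Omega_N)\to1$.

A *rectified program* has real variables $x_1,\dots,x_L$, initially zero. One *sweep* performs, for $i=1,\dots,L$ in order,

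$$x_i\leftarrow\biggl(b_i+\sum_{j\ne i}w_{ij}x_j\biggr)_+ . \tag{4.2}$$

In an *$\eta$-run*, each assignment is made with an arbitrary error of size at most $\eta$.

**Lemma 4.4.** *There is a rectified program with $w_{ij}\in\mathbb Q[N]$ and $b_i\in\mathbb Q[N]+\kappa^{-1}\mathbb Q[N]+\xi\,\mathbb Q[N]$ with the following property. On $\Omega_N$, in every $\eta$-run with $\eta\le N^{-d-5}$, the variables after sweep $k\le2T$ satisfy*

$$\sum_ix_i=N^{d+5}\bigl(o_k+O(1/N)\bigr).$$

The proof is in Section A.2. Now introduce $\ell=2L$ variables $U_i$, initially zero, and represent $x_i$ as $U_{2i}-U_{2i-1}$. Replace (4.2) by the two assignments

$$U_{2i-1}\leftarrow\max(U_{2i-1},U_{2i}),\qquad U_{2i}\leftarrow\max\biggl(U_{2i},\ U_{2i-1}+b_i+\sum_{j\ne i}w_{ij}(U_{2j}-U_{2j-1})\biggr).$$

A sweep now has the form

$$U_i\leftarrow\max\biggl(U_i,\ B_i+\sum_{j\ne i}W_{ij}U_j\biggr),\qquad i=1,\dots,\ell,\qquad\text{with }B_1=0. \tag{4.3}$$

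Suppose that each assignment in (4.3) has error at most $\eta_1=N^{-2d-9}$. Up to this error, the first assignment of a pair replaces $x_i$ by $\min(x_i,0)$. The second replaces it by the maximum of that number and the affine expression in (4.2). By induction, $x_i\ge-2k\eta_1$ after $k$ sweeps. Hence the $x_i$ form an $\eta$-run with $\eta=5T\eta_1\le N^{-d-5}$.

Up to $O(\eta)$, the increments of $U_{2i-1}$ and $U_{2i}$ are the old and the new value of $x_i$. By Lemma 4.4, the increase of $\sum_iU_i$ during sweep $k\le 2T$ is

$$N^{d+5}\bigl(o_{k-1}+o_k+O(1/N)\bigr). \tag{4.4}$$

4.2. *A scalar integral equation.* We give each assignment in (4.3) its own phase on the circle. Choose $0=\varphi_1<\dots<\varphi_\ell<2\pi$, with rational sines and cosines, so that the differences $\varphi_i-\varphi_j$, $i\ne j$, are distinct modulo $2\pi$. This is possible because rational points are dense on the circle. By interpolation, there are trigonometric polynomials $K$ and $b$ with

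$$K(0)=-1,\qquad K(\varphi_i-\varphi_j)=W_{ij}\quad(i\ne j),\qquad b(\varphi_i)=B_i .$$

We can take $b=f_1+\kappa^{-1}f_2+\xi f_3$, where $K,f_1,f_2,f_3$ have coefficients in $\mathbb Q[N]$, have degrees independent of $N$, and satisfy $f_1(0)=f_2(0)=f_3(0)=0$. Let

$$p(t)=\prod_i\bigl(1-\cos(t-\varphi_i)\bigr).$$

This function is nonnegative and vanishes only at the $\varphi_i$, where it has double zeros.

Let $H\ge N^{3d+10}$ be an integer power of $N$ that bounds the $C^1$ norms of $K,f_1,f_2,f_3$ and $b$ on $\Omega_N$, for all $\kappa\ge1$. Put

$$\delta=H^{-4},\qquad G=H^8,\qquad M=H^{11},\qquad\varepsilon=H^{-12}.$$

The *$k$th sweep interval* is $[2\pi(k-1)-\delta,\,2\pi k-\delta)\cap[0,\infty)$.

**Lemma 4.5** (Time sharing). *Assume that $\Omega_N$ occurs. Let $t_*\le2\pi T$, and let $s$ and $a$ be bounded measurable functions on $[0,t_*)$ such that $s_+\le a\le s_++\varepsilon$ and*

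$$\biggl|s(t)-b(t)+Mp(t)-G\int_0^tK(t-u)a(u)\,du\biggr|\le\varepsilon. \tag{4.5}$$

*Then $|s|\le H^{12}/2$. Moreover, $R(t)=G\int_0^ta(u)\,du$ increases by (4.4) over the $k$th sweep interval, whenever that interval lies in $[0,t_*)$.*

*Proof.* A *window of type $i$* is an interval of times within distance $\delta$ of a point of $\varphi_i+2\pi\mathbb Z$. Let $U_i(t)$ be the part of $R(t)$ accumulated in windows of type $i$. We first argue on the initial time interval on which $R\le H$.

Outside the windows, $Mp\ge cM\delta^2=cH^3$ for a constant $c>0$, while the other terms that determine $s$ in (4.5) are $O(H^2)$. There $s<0$ and $a\le\varepsilon$. The total contribution of these times to $R$ is at most $2\pi TG\varepsilon=O(H^{-3})$.

If $t$ is in a window of type $i$ and $u$ is in a window of type $j$, then $K(t-u)=K(\varphi_i-\varphi_j)+O(\delta H)$. Since $R\le H$, throughout a window of type $i$ we have

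$$s(t)=\zeta-U_i(t)-Mp(t)+O(H^{-2}),\qquad\text{where }\zeta=B_i+\sum_{j\ne i}W_{ij}U_j .$$

The number $\zeta$ is constant during the window and is $O(H^2)$. Let $U_i^0$ be the value of $U_i$ at the start of the window. From $p\ge0$ and $a\le s_++\varepsilon$ we get

$$\dot U_i\le G(\zeta+CH^{-2}-U_i)_++G\varepsilon,$$

and therefore

$$U_i(t)\le\max(U_i^0,\zeta)+O(H^{-2})\qquad\text{throughout the window.} \tag{4.6}$$

On the interval of length $H^{-7}$ that begins at the zero of $p$ in the window, $Mp=O(H^{-3})$. There $a\ge s$ gives

$$\dot U_i\ge G(\zeta-CH^{-2}-U_i).$$

Since $GH^{-7}=H$, at the end of this interval $U_i\ge\zeta-CH^{-2}-O(H^2e^{-H})$. As $U_i$ is nondecreasing, its value at the end of the window is $\max(U_i^0,\zeta)+O(H^{-2})$.

Thus successive windows carry out the assignments (4.3) with errors below $\eta_1$, and (4.4) follows. An unfinished sweep can be completed by exact assignments, and (4.6) bounds the contribution of an unfinished window. Since $o_k\le N^d$, we conclude that $R=O(TN^{2d+5})<H/2$ as long as $R\le H$. By continuity, $R<H$ on all of $[0,t_*)$. Now (4.5) gives $|s|=O(H^{11})$. □

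4.3. *The network.* Let $q\ge1$ bound the degrees of $K,f_1,f_2,f_3$ and $p$, and let $r=2q+1$. Define integers $g_1,\dots,g_r$ by

$$\Pi(z):=z\prod_{k=1}^q(z^2+k^2)=(z+1)^r-\sum_{j=1}^rg_j(z+1)^{r-j},$$

and a matrix $\Lambda$ by

$$(\Lambda y)_j=-y_j+y_{j+1}+g_jy_1,\qquad y_{r+1}=0 .$$

The equation $\dot y=\Lambda y$ determines $y_2,\dots,y_r$ successively from $y_1$ and is equivalent to $\Pi(d/dt)y_1=0$. Hence $e^{t\Lambda}$ is periodic. Every trigonometric polynomial $f$ of degree at most $q$ equals $(e^{t\Lambda}v(f))_1$ for a unique vector $v(f)$. This vector is a rational linear function of the coefficients of $f$, and $v(f)_1=f(0)$. Only $y_1$ is fed back in $\Lambda$, which is why one annihilation reaction will suffice.

The species are $C_j^+$ and $C_j^-$ for $1\le j\le r$, three sources $S_1,S_2,S_3$, and $P$. Write $A=C_1^+$ and $B=C_1^-$. Let $V=N^\omega$, where the integer $\omega$ is chosen last.

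For a species $S$ and a vector $v\in\mathbb Q[N]^r$, the phrase *$S$ drives with $v$* means the following. For each $j$ and each nonzero monomial $cN^\beta$ in $v_j$, we include the reaction $S\to S+C_j^{\operatorname{sgn}c}$ with rate constant $|c|N^\beta$.

The reactions are:

(i) $C_{j+1}^\pm\to C_j^\pm$, $A\to\varnothing$, $B\to\varnothing$ and $A+B\to\varnothing$, all with rate constant 1.

(ii) $A$ drives with $g+Gv(K)$, and $B$ drives with $-g$.

(iii) $S_1$ drives with $Vv(f_1-Mp)$, $S_2$ with $Vv(f_2)$, and $S_3$ with $V^2v(f_3)$.

(iv) $S_1\to\varnothing$, $S_2\to\varnothing$ and $S_3\to\varnothing$, with rate constants $V$, $\kappa V$ and $V$.

(v) $A\to A+P$ with rate constant $G$, and $P\to\varnothing$ with rate constant $\mu=N^{1-d}$.

Initially there are $\lfloor V\rfloor$ molecules of each of $S_1$ and $S_2$, one of $S_3$, and no others. The network in Proposition 4.3 is obtained by multiplying every rate constant by $N^{d+1}$. We make this change of time at the end of the proof.

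*Proof of Proposition 4.3.* Below, $C$ denotes constants that do not depend on $\omega$. Let $\xi$ be $V$ times the lifetime of the molecule of $S_3$. Put $\rho_1=X_{S_1}$, $\rho_2=X_{S_2}$ and $\rho_3=VX_{S_3}$, so that $\int_0^\infty\rho_3\,du=\xi$.

By the Chebyshev, Markov and Doob inequalities, with probability tending to one, $\Omega_N$ occurs and

$$\biggl|\int_0^\infty\rho_1\,du-1\biggr|+\biggl|\int_0^\infty\rho_2\,du-\frac1\kappa\biggr|+\sum_{i=1}^3\int_0^\infty u\rho_i(u)\,du\le V^{-1/3}, \tag{4.7}$$

$$\max_k\ \sup_{u\le V^{7/6}}|Y_k(u)-u|\le V^{2/3}. \tag{4.8}$$

We work on this event. Let $\tau$ be the first time at which $X_A+X_B>VH^{12}$, and put $t_*=\min(\tau,2\pi T)$.

Up to $t_*$, each catalytic reaction has integrated intensity at most $VN^C$. For large $\omega$, (4.8) then shows that at most $VN^C$ molecules are created in all. It follows that the conversions, and the degradations of $A$, $B$ and $P$, also have integrated intensity at most $VN^C$. So (4.8) applies to all these reactions.

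The sources do not create $A$ or $B$, because $f_1,f_2,f_3$ and $p$ vanish at 0. Before $t_*$, the total rate at which $A$ and $B$ are created is therefore at most $VN^C\le V^{7/6}$. By Lemma A.1, after discarding an event of vanishing probability,

$$\min(X_A,X_B)\le V^{2/3}\qquad\text{on }[0,t_*). \tag{4.9}$$

Set

$$y_j=V^{-1}(X_{C_j^+}-X_{C_j^-}),\qquad s=y_1,\qquad a=V^{-1}X_A .$$

By (4.9), $s_+\le a\le s_++V^{-1/3}$. The annihilation reaction does not change $y$. With $\tilde f_1=f_1-Mp$, $\tilde f_2=f_2$ and $\tilde f_3=f_3$, equations (1.1) and (4.8) give

$$y(t)=\int_0^t\biggl(\Lambda y+Gv(K)a+\sum_{i=1}^3v(\tilde f_i)\rho_i\biggr)du+O(V^{-1/3}),\qquad t<t_* .$$

Since $e^{t\Lambda}$ is bounded, variation of constants yields

$$s(t)=G\int_0^tK(t-u)a(u)\,du+\sum_{i=1}^3\int_0^t\tilde f_i(t-u)\rho_i(u)\,du+O(TV^{-1/3}).$$

By Lemma A.2 and (4.7), the sum equals $b(t)-Mp(t)+O(N^CV^{-1/3})$. Fix $\omega$ so large that the hypotheses of Lemma 4.5 hold. That lemma and (4.9) give

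$$X_A+X_B\le VH^{12}/2+2V^{2/3}\qquad\text{on }[0,t_*).$$

Because $X_A+X_B$ increases by steps of one, $\tau>t_*$. Hence $t_*=2\pi T$.

It remains to read the output. By (4.8), $X_P(t)=VR(t)-\mu\int_0^tX_P\,du+O(V^{2/3})$, and so

$$X_P(t)=V\int_0^te^{-\mu(t-u)}\,dR(u)+O(V^{2/3}).$$

Take $t\le T$ and set $o_k=0$ for $k\le0$. The exponential varies by a factor $1+O(\mu)$ over a sweep interval. Its values at the sweep times up to $t$, including those with $k\le0$, have sum $(1+O(\mu))/(2\pi\mu)$. The current sweep has relative weight $O(\mu)$. The sweeps more than $n_0$ steps in the past have total relative weight $O(e^{-N})$.

Put $\alpha_*=\omega+2d+4$, so that $N^{\alpha_*}=VN^{d+5}/\mu$. By (4.4), up to a factor $1+O(1/N)$ and an additive error $O(1/N)$, the number $\pi N^{-\alpha_*}X_P(t)$ is a weighted average of the $o_k$ over the current block and the preceding one. During block $j$, $o_k$ lies between $F_{j-1}$ and $F_j$.

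Finally, multiply all rate constants by $N^{d+1}$. A time $t\le N^2$ then corresponds to step $N^{d+1}t/2\pi+O(1)$. Since $n_0=N^d+O(N^{1/4})$ and $d\ge4$, this step lies in a block whose index differs from $Nt/2\pi$ by at most $1+o(1)$. This proves (4.1). □

4.4. *Choice of the rate constant.* We now choose one function $F$ that reads its instructions from the digits of $1/\kappa$.

*Proof of Theorem 4.1.* We use values of $\kappa$ for which $1/\kappa$ has only the digits 1 and 3 in base 5, and we regard these digits as bits. Write $n=n_1$, let $|n|$ be its binary length, and put $m_n=\lfloor|n|/10\rfloor$. On $\Omega_N$,

$$n_2/n=1/\kappa+O(N^{-3/4}),\qquad n_3/n=\xi+O(N^{-1/2}). \tag{4.10}$$

The number $1/\kappa$ is at distance at least $5^{-m_n}/4\ge cN^{-1/4}$ from the multiples of $5^{-m_n}$. Hence $n_2/n$ has the same first $m_n$ digits as $1/\kappa$.

A *table* is a function $\psi:[0,\infty)^2\to[0,\infty)$ that vanishes outside a square $[0,l)^2$, $l\in\mathbb N$, and takes a constant dyadic value on each cell of a dyadic grid in that square. We code a table by a self-delimiting bit string that lists the grid and the value on every cell.

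The function $F(n,n_2,n_3,j)$ reads the first $m_n$ digits of $n_2/n$. The first two bits select one of three modes. In modes 1 and 2, the remaining bits are read as a sequence of tables, and $\psi$ is the last complete one.

1. $F=\lfloor n\,\psi(n_3/n,\,j/n)\rfloor$.
2. $F=2^{\lfloor|n|\min(1,\,\psi(0,\,|j|/|n|))\rfloor}$.
3. The remaining bits begin with a self-delimiting description of a Turing machine with binary alphabet. If it halts on the empty tape within $m_n$ steps, then $F=n$. Otherwise $F=1$.

If the digits cannot be read in this way, set $F=0$. This function is admissible. Take the network of Proposition 4.3, and let $\alpha=\alpha_*+1$.

(a) Put $\tilde Z(t)=\pi Z(2\pi t)$. Every probability law on a Polish space is a measurable image of the law of $\xi$. We may therefore realize the values of $\tilde Z$ at dyadic times as functions of $\xi$. Its other values are limits in probability of these, and if $Z$ has continuous paths we use the continuous version. Approximating measurable functions by step functions, choose tables $\psi_k$ with mesh at most $2^{-k}$ such that

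$$P\Bigl\{\sup_{t<k}\bigl|\psi_k(\xi,t)-\tilde Z(2^{-k}\lfloor2^kt\rfloor)\bigr|>2^{-k}\Bigr\}\le2^{-k}.$$

Let the digits of $1/\kappa$ select mode 1 and then list $\psi_1,\psi_2,\dots$.

On $\Omega_N$, the length $|n|$ takes at most two values. Thus the index $k$ of the table in use takes at most two values, and both tend to infinity with $N$. That table has at most $m_n=O(\log N)$ cells. By (4.10), $\xi$ and $n_3/n$ lie in the same grid interval with probability tending to one. Hence

$$\sup_{0\le j<kn}\bigl|F_j/n-\tilde Z(2^{-k}\lfloor2^kj/n\rfloor)\bigr|\to0\qquad\text{in probability.}$$

For the $j$ in (4.1), $j/n=t/2\pi+O(N^{-3/4})$, uniformly for bounded $t$. Since $2^{-k}\ge1/m_n$, a fixed $t>0$ involves only a bounded number of deterministic grid times, and they tend to $t/2\pi$. So (4.1) gives $N^{-\alpha}X_P(t)\to Z(t)$ in probability. If $Z$ is continuous and $Z(0)=0$, the same estimates hold uniformly on bounded intervals.

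(b) Let $\tilde f(u)=f(u-1)-\alpha_*$ for $1\le u\le2$, and extend $\tilde f$ by constants. Let the digits select mode 2 and then list tables such that $\psi_k(0,\cdot)\to\tilde f$ uniformly on $[0,3]$. For $t\in[N^\gamma/2,N^\gamma]$ and the $j$ in (4.1), we have $|j|/|n|\to1+\gamma$, uniformly in $\gamma\in[0,1]$. Thus $F_j\ge1$ and $F_j=N^{\tilde f(1+\gamma)+o(1)}$, and (4.1) gives

$$X_P(t)=N^{f(\gamma)+o(1)}.$$

If $f$ is nondecreasing, (4.1) also gives $X_P(t)\le N^{f(\gamma)+o(1)}$ for all $t\le N^\gamma$. The assertion for $\overline X_P$ follows.

(c) Let the digits select mode 3, describe the machine, and equal 1 from then on. Then $\kappa$ is rational and is computable from the machine. For large $N$ and all $j\ge0$, $F_j=n$ if the machine halts and $F_j=1$ if it does not. Apply (4.1). □

## APPENDIX

**A.1. Estimates.**

**Lemma A.1.** *Suppose that $X_A$ and $X_B$ start at zero and change only by single births, single deaths, and annihilations at rate $X_AX_B$. Let $\tau'$ be the first time at which the total birth intensity exceeds $V^{7/6}$. Then, as $V\to\infty$,*

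$$P\bigl\{\min(X_A(t),X_B(t))\ge V^{2/3}\text{ for some }t\le\min(\tau',V)\bigr\}\to0 .$$

*Proof.* Let $z=\min(X_A,X_B)$. A birth raises $z$ by at most one, and a death does not raise it. An annihilation lowers it by one and has rate at least $z^2$. Before $\tau'$, the drift of $2^z$ is therefore at most

$$2^z\bigl(V^{7/6}-z^2/2\bigr)\le V^{7/6}\,4^{V^{7/12}} .$$

By optional stopping, the probability in question is at most $(1+V^{13/6}4^{V^{7/12}})\,2^{-V^{2/3}}$. □

**Lemma A.2.** *If $f$ is $C^1$, $f(0)=0$, and $\rho\ge0$ is integrable, then for $t\ge0$,*

$$\biggl|\int_0^tf(t-u)\rho(u)\,du-f(t)\int_0^\infty\rho(u)\,du\biggr|\le\|f'\|_\infty\int_0^\infty u\rho(u)\,du .$$

*Proof.* Extended by zero to the negative half-line, $f$ is Lipschitz with constant $\|f'\|_\infty$. □

**A.2. Programming the counter machine.** We prove Lemma 4.4. One sweep will perform one step of the machine.

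Code the control state by bits, with the initial state coded by zeros. For each counter, use two variables $c^+$ and $c^-$ that record the numbers of increments and decrements so far. Put

$$c=u+c^+-c^-,$$

where $u=u_i$ for the four input counters and $u=1/2$ for the others. In an exact run, the value of the counter is $\lfloor c\rfloor$. On $\Omega_N$, $c$ stays at distance at least $1/N$ from the integers. A sweep has four stages.

*Tests.* For each counter, use two further variables and perform

$$z\leftarrow(2N(1-c))_+,\qquad e\leftarrow(1-z)_+ .$$

Suppose that $c$ has error $O(N^{-2})$. If the counter is positive, then $|z|\le\eta$. If it is zero, then $z\ge3/2$. So $e$ is within $2\eta$ of the indicator that the counter is positive.

*Logic.* The new state, and the indicators of increments and decrements, are Boolean functions of the old state and the test bits. Compute them with a fixed circuit of NOR gates. A gate with inputs $e_1,e_2$ is performed by

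$$z\leftarrow(4e_1+4e_2-1)_+,\qquad e\leftarrow(1-z)_+ .$$

If the inputs are within $3\eta$ of their correct values, the output is within $2\eta$ of its correct value. Errors in the bits therefore do not accumulate.

*Updates.* Copy the new state bits into the state variables. They then have error at most $3\eta$. If $e$ is the indicator that a counter is incremented, perform

$$z\leftarrow(c^++e)_+,\qquad c^+\leftarrow z_+,$$

and treat $c^-$ in the same way. This adds at most $4\eta$ to the error in $c^\pm$. Over $2T$ sweeps, these errors total at most $8T\eta\le8N^{-2}$, as the tests require.

*Output.* The last variable is assigned $(N^{d+5}(c^+-c^-))_+$, where $c^\pm$ belong to the output counter. No other variable depends on it.

By induction, the run follows the machine for $2T$ sweeps. After sweep $k$, the last variable equals $N^{d+5}(o_k+O(N^{-2}))$, and every other variable is $O(T)=O(N^{d+3})$. The coefficients have the stated form, and no variable appears on the right side of its own assignment. This proves Lemma 4.4. □
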